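\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\renewcommand{\thesubsection}{\arabic{subsection}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\ZZ{{\mathcal Z}}
\def\id{{\mathrm{id}}}
\def\Bars#1{\lVert #1 \rVert}

\begin{document}
\title{A short construction of dense proper centralizers\\ on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a smooth diffeomorphism $f$ of $\R_+=[0,\infty)$ that fixes no point
other than $0$, and write $\ZZ^r_f$, $1\le r\le\infty$, for the group of
$\CC^r$ diffeomorphisms of $\R_+$ that commute with it. By the work of
G.~Szekeres and N.~Kopell \cite{Sz,Ko}, the group $\ZZ^1_f$ is a flow with
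time-one map $f$, so each $\ZZ^r_f$ can be regarded as a group of times lying
between $\Z$ and $\R$. F.~Takens \cite{Ta} showed that this group is $\R$
unless $f-\id$ is flat at $0$, and F.~Sergeraert \cite{Se} found a flat example
in which $\ZZ^2_f$ is smaller. The purpose of this note is to give a short proof
of the following theorem of H.~Eynard \cite{Ey1}.

\begin{theorem}\label{t:main}
For some smooth diffeomorphism $f$ of $\R_+$ fixing only $0$, all the subgroups
$\ZZ^r_f$, $2\le r\le\infty$, of the one-parameter group $\ZZ^1_f$ are proper,
dense and uncountable.
\end{theorem}

As in \cite{Ey1}, what we construct is a vector field.

\begin{proposition}\label{p:field}
One can find a Cantor set $K$ of irrational numbers and a complete $\CC^1$
vector field $\xi$ on $\R_+$, with $0$ as its only zero, whose flow $f^t$ has
the following properties: $f^t$ is smooth for every $t$ in the group generated
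by $1$ and $K$, and $f^{1/2}$ is not $\CC^2$ at $0$.
\end{proposition}

To deduce the theorem, take $f=f^1$ and recall Kopell's lemma \cite{Ko}: if a
$\CC^2$ diffeomorphism of $\R_+$ fixes only $0$, then the identity is the only
$\CC^1$ diffeomorphism that commutes with it and has a positive fixed point. The
flow of $\xi$ is simply transitive on $(0,\infty)$, so $t\mapsto f^t$ is a
continuous isomorphism from $\R$ onto $\ZZ^1_f$. For $r\ge2$, the subgroup
$\ZZ^r_f$ misses $1/2$ and contains $K$. It is therefore proper and
uncountable, and every uncountable subgroup of $\R$ is dense.

\medskip

The proof in \cite{Ey1} deforms Sergeraert's vector field by successive
conjugations, in the manner of D.~Anosov and A.~Katok \cite{AK}. The same method
is used in \cite{Ey2} and \cite[Section 3]{Ey3}, where it gives more: any
Liouville number can be prescribed as a smooth time. We do not reprove that
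refinement. Here the conjugations are replaced by an explicit change of speed.
This leaves a single higher-order estimate to make, and it concerns a vector
field given by a formula. There are no compositions or inverses of
diffeomorphisms to estimate, the initial field needs no plateaux, and $K$ is
given by ternary expansions. The construction also applies as it stands to
general oscillating fields, which yields the second theorem of \cite{Ey1}
(Theorem~\ref{t:general} below).

\section*{Proof of the proposition}

\subsection{Overview}

Let $s$ be a time coordinate for a smooth vector field $\xi_0$, and divide
$\xi_0$ by $1+u\cos 2\pi qs$, with $u$ small and $q$ odd. The cosine has mean
zero, so the flow is unchanged at all times in $\frac1q\Z$. At time $1/2$,
however, its derivative acquires oscillations of size about $u$. Near a point
where $|\xi_0|=u$, they take place within a length of about $u$, so the second
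derivative changes by a definite amount. We cut this perturbation off on both
sides, in places where $u$ is negligible compared with the powers of $|\xi_0|$.
The cut-offs then have a $\CC^\infty$-small effect. Doing this on infinitely
many segments, with rapidly increasing $q$, produces $\xi$.

The contrast between slow and fast regions is Sergeraert's idea \cite{Se}. The
use of odd denominators, and the passage from rational to irrational times by
continuity, are Eynard's \cite{Ey1}. Nor do we claim novelty for confining the
deformations to disjoint segments, which we believe is already done for the
conjugations of \cite{Ey3}. Trigonometric changes of speed are a classical
tool for flows on tori (see \cite{FK}).

\subsection{Notations and toolbox}\label{ss:toolbox}

Vector fields are treated as functions, and
$\Bars{h}_m=\max_{0\le j\le m}\sup_{\R_+}|D^jh|$. If a vector field $\eta$ with
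flow $g^t$ has no zero between $x$ and $y$, then $g^t(x)=y$ exactly when
$\int_x^y dz/\eta(z)=t$. Differentiating gives $Dg^t=(\eta\circ g^t)/\eta$.

Throughout, $\xi_0$ is a smooth vector field on $\R_+$ with bounded derivative,
zero at $0$ and negative elsewhere, and $f_0^t$ is its flow. The
\emph{distance} between two positive points will always mean the travel time
$d(x,y)=\bigl|\int_x^y dz/\xi_0(z)\bigr|$. Integrating $D\xi_0/\xi_0$ gives
\begin{equation}\label{e:distortion}
   |\xi_0(y)|\le\lambda^{d(x,y)}\,|\xi_0(x)|,
   \qquad\text{where }\lambda=\exp\Bars{D\xi_0}_0 .
\end{equation}

We also use the standard dependence of a flow on its vector field. Fix $m$ and
a bounded interval $(0,a)$. If $\zeta$ is smooth, vanishes outside $(0,a)$, and
$\Bars\zeta_m$ is small enough, then the flow $g^t$ of $\xi_0+\zeta$ satisfies
\begin{equation}\label{e:ode}
   \Bars{g^t-f_0^t}_m\le C\,\Bars\zeta_m\qquad\text{for }0\le t\le1,
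\end{equation}
with $C$ independent of $\zeta$. This is Gronwall's inequality for the
differential equation together with its first $m$ variational equations.

\subsection{The initial vector field}

We need just one more property of $\xi_0$: there are points
$a_0>p_1>a_1>p_2>\cdots$ tending to $0$ such that the speeds
$u_n=|\xi_0(p_n)|$ and $v_n=\min\bigl(|\xi_0(a_n)|,|\xi_0(a_{n-1})|\bigr)$
satisfy
\begin{equation}\label{e:contrast}
   u_n/v_n^m\xrightarrow[n\to\infty]{}0\qquad\text{for every }m\ge0 .
\end{equation}
For example, take
\[
   \xi_0(x)=-e^{-1/x}\sin^2\frac\pi x-e^{-1/x^2},\qquad
   p_n=\frac1n,\qquad a_n=\frac1{n+1/2},
\]
so that $u_n=e^{-n^2}$ and $v_n\ge e^{-n-1}$. (Such functions are familiar from
the study of square roots of nonnegative functions, which goes back to
G.~Glaeser \cite{Gl}.)

\subsection{The deformation process}

Let $J_n=[a_n,a_{n-1}]$ and $s_n(x)=\int_{p_n}^x dz/\xi_0(z)$. Define the
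\emph{depth} $\delta_n(x)$ to be the distance from $x$ to $\{a_n,a_{n-1}\}$ if
$x\in J_n$, and $0$ otherwise. It is $1$-Lipschitz for $d$. By
\eqref{e:distortion} and \eqref{e:contrast}, $\delta_n(p_n)\to\infty$. We only
consider $n$ so large that $\delta_n(p_n)>9$ and $u_n\le1/2$.

Fix a smooth function $\alpha\colon\R_+\to[0,1]$ equal to $0$ on $[0,3]$ and
to $1$ on $[4,\infty)$. Given an odd positive integer $q$, set
\begin{equation}\label{e:eta}
   \eta_n=\frac{\xi_0}{1+u_n\,\alpha(\delta_n)\cos(2\pi q s_n)} .
\end{equation}
This field equals $\xi_0$ where $\delta_n\le3$. It is smooth, because
$\alpha(\delta_n)$ is constant near each of the three corners of $\delta_n$.
Let $g_n^t$ be its flow. For $0\le t\le1$, the map $f_0^t$ moves points by a
distance at most $1$, and $|\eta_n|\le2|\xi_0|$, so
\begin{equation}\label{e:local}
   g_n^t=f_0^t\ \text{ where }\delta_n\le2,
   \qquad\text{and}\qquad d\bigl(x,g_n^t(x)\bigr)\le2\ \text{ for all }x>0 .
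\end{equation}

\begin{lemma}\label{l:wave}
Fix $q$ and $m$, and let $n\to\infty$. Then:
\begin{itemize}
\item[\textup{(i)}] $\Bars{\eta_n-\xi_0}_1=O(u_n)$;
\item[\textup{(ii)}] for $t\in\frac1q\Z\cap[0,1]$, we have $g_n^t=f_0^t$ where
$\delta_n>5$, and $\Bars{g_n^t-f_0^t}_m=O(u_n/v_n^m)$;
\item[\textup{(iii)}] $\Bars{D^2(g_n^{1/2}-f_0^{1/2})}_0\ge\lambda^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $J_n$, consider the functions $E_j=\xi_0^{j-1}D^j(\eta_n-\xi_0)$ and the
operator $X=\xi_0D$. Since $Xs_n=1$, and $X\delta_n=\pm1$ away from the corners,
formula \eqref{e:eta} shows that $E_0=\eta_n/\xi_0-1$ satisfies
$X^iE_0=O(u_n)$ uniformly, for each $i\ge0$. The product rule gives
\[
   E_{j+1}=XE_j-(j-1)\,D\xi_0\cdot E_j .
\]
So $E_j$ is a linear combination of $E_0,XE_0,\dots,X^jE_0$, whose coefficients
are smooth functions on $\R_+$ independent of $n$. Hence there are constants
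$C_j$ independent of $n$ such that
\begin{equation}\label{e:key}
   |D^j(\eta_n-\xi_0)|\le C_j\,u_n\,|\xi_0|^{1-j}\qquad\text{on }J_n .
\end{equation}
The cases $j=0$ and $j=1$ give (i).

\smallskip
(ii) If $\delta_n(x)>5$ and $0\le t\le1$, then $\alpha(\delta_n)=1$ between $x$
and $f_0^t(x)$. The time that $\eta_n$ takes to go from the first point to the
second is therefore
\begin{equation}\label{e:time}
   \int_x^{f_0^t(x)}\frac{dz}{\eta_n(z)}
   =t+u_n\int_{s_n(x)}^{s_n(x)+t}\cos(2\pi qs)\,ds .
\end{equation}
For $t\in\frac1q\Z$ the last integral is zero, and so $g_n^t(x)=f_0^t(x)$.

It remains to estimate $g_n^t-f_0^t$ on the open set $\{\delta_n<6\}$. By
\eqref{e:local}, trajectories starting there stay in $\{\delta_n<8\}$ up to time
$1$. They are thus unaffected if we replace $\alpha$ in \eqref{e:eta} by a fixed
smooth function $\tilde\alpha\colon\R_+\to[0,1]$ that equals $\alpha$ on $[0,8]$
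and vanishes on $[9,\infty)$. The resulting field $\tilde\eta_n$ satisfies
\eqref{e:key}, with the same proof. It differs from $\xi_0$ only at points of
$J_n$ of depth at most $9$, where $|\xi_0|\ge\lambda^{-9}v_n$ by
\eqref{e:distortion}. Hence $\Bars{\tilde\eta_n-\xi_0}_m=O(u_n/v_n^m)$. This
tends to $0$, so \eqref{e:ode} applies and gives (ii).

\smallskip
(iii) Let $h=g_n^{1/2}-f_0^{1/2}$ and $p'_n=f_0^{1/2}(p_n)$. We have
$s_n(p_n)=0$ and $s_n(p'_n)=1/2$, so \eqref{e:time} with $t=1/2$ shows that
$h(p_n)=h(p'_n)=0$. By Rolle's theorem, $Dh$ vanishes somewhere in
$[p'_n,p_n]$, a segment of length at most $\lambda u_n$. On the other hand,
$\cos\pi q=-1$, so
\[
   Dh(p_n)=\frac{\eta_n(p'_n)}{\eta_n(p_n)}-\frac{\xi_0(p'_n)}{\xi_0(p_n)}
   =\frac{\xi_0(p'_n)}{\xi_0(p_n)}\left(\frac{1+u_n}{1-u_n}-1\right)
   \ge\frac{u_n}\lambda .
\]
The mean value theorem now gives (iii).
\end{proof}

\subsection{The limit vector field}

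We choose powers of three $q_k$ and indices $n_1<n_2<\cdots$ in turn, starting
with $q_1=3$. Given $q_k$, apply Lemma~\ref{l:wave} with $q=q_k$ and $m=k$. For
$n_k$ large enough, the field $\xi_k=\eta_{n_k}$ and its flow $f_k^t$ satisfy
$\Bars{\xi_k-\xi_0}_1<2^{-k}$ and
\begin{equation}\label{e:small}
   \Bars{f_k^t-f_0^t}_k<2^{-k}
\end{equation}
for all $t\in\frac1{q_k}\Z\cap[0,1]$. The left-hand side of \eqref{e:small} is
continuous in $t\in[0,1]$, since both flows are smooth and they agree outside
$J_{n_k}$. We can therefore take $q_{k+1}\ge q_k^2$ so large that
\eqref{e:small} holds for every $t\in[0,1]$ within $3/q_{k+1}$ of
$\frac1{q_k}\Z$. Now put
\[
   \xi=\xi_0+\sum_{k\ge1}(\xi_k-\xi_0),\qquad
   K=\Bigl\{\,\sum_{k\ge1}\frac{c_k}{q_k}\ :\ c_k\in\{1,2\}\Bigr\}\subset[0,1].
\]

For $t\in K$, the $k$-th partial sum $t_k$ lies in $\frac1{q_k}\Z$, and
$0<t-t_k\le3/q_{k+1}\le3/q_k^2$. It follows that \eqref{e:small} holds at $t$
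for every $k$. It also follows that $t$ is irrational, since a fraction with
denominator $b$ would satisfy $t-t_k\ge1/(bq_k)$ for all $k$. The ternary
expansion of $t$ is then unique, so $K$ is homeomorphic to
$\{1,2\}^{\mathbb N}$.

The series defining $\xi$ converges in $\CC^1$ norm. Its sum equals $\xi_k$ on
$J_{n_k}$ and $\xi_0$ outside these segments. Thus $\xi$ vanishes only at $0$,
and it is complete because its derivative is bounded. In fact $\xi=\xi_k$ within
distance $2$ of $J_{n_k}$, and $\xi=\xi_0$ within distance $2$ of any point
outside all the $J_{n_k}$. So \eqref{e:local} gives
\begin{equation}\label{e:sum}
   f^t=f_0^t+\sum_{k\ge1}(f_k^t-f_0^t)\qquad\text{for }0\le t\le1,
\end{equation}
where the $k$-th term is supported in the interior of $J_{n_k}$.

If $t\in K\cup\{1\}$, this series converges in every $\CC^m$ norm by
\eqref{e:small}. The $\CC^1$ diffeomorphism $f^t$ is then smooth, and hence so
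is its inverse. Thus every time in the group generated by $1$ and $K$ is
smooth.\footnote{In \cite{Ey1} this group is written
$\Z\oplus\sum_{\tau\in K}\tau\Z$. To make the first sum direct, keep only the
Cantor subset of $K$ given by digit sequences of the form
$\omega_1;\omega_1,\omega_2;\omega_1,\omega_2,\omega_3;\dots$ An integer
combination of such numbers is $\sum e_k/q_k$, where the integers $e_k$ are
bounded and each value recurs infinitely often. If it is rational, the
irrationality argument above shows that its tails are eventually zero, and so
all the $e_k$ vanish.}

Finally, $D^2(f^{1/2}-f_0^{1/2})$ vanishes at the endpoints of each $J_{n_k}$,
while by Lemma~\ref{l:wave}(iii) its absolute value is at least $\lambda^{-2}$
somewhere in $J_{n_k}$. It has no limit at $0$, so $f^{1/2}$ is not $\CC^2$
there. This proves Proposition~\ref{p:field} and Theorem~\ref{t:main}.\qed

\section*{More examples}

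The formula for $\xi_0$ was used only to check the assumptions of
Subsection~\ref{ss:toolbox} and condition \eqref{e:contrast}. To recover the
approximation theorem of \cite{Ey1}, it therefore suffices to place the points
$p_n$ and $a_n$ suitably.

\begin{theorem}\label{t:general}
Let $f_0$ be the time-one map of a smooth vector field $\xi_0$ on $\R_+$ with
bounded derivative, zero at $0$ and negative elsewhere. Assume that
$\Delta=\id-f_0$ satisfies
\[
   \limsup_{x\to0}\ \sup_{0<y\le x}\frac{|\log\Delta(x)|}{|\log\Delta(y)|}
   =+\infty .
\]
Given $\ell\ge0$ and $\varepsilon>0$, the diffeomorphism $f$ of
Theorem~\textup{\ref{t:main}} can be chosen so that
\begin{equation}\label{e:close}
   |D^m(f-f_0)|\le\varepsilon\,|D^m\Delta|\quad\text{on }\R_+,
   \qquad\text{for }0\le m\le\ell .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\ell\ge1$. By \eqref{e:distortion},
$\lambda^{-1}\Delta\le|\xi_0|\le\lambda\Delta$. The hypothesis thus provides
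points $p_n\to0$ such that $u_n=|\xi_0(p_n)|$ and $M_n=\max_{[0,p_n]}\Delta$
satisfy $u_n=o(M_n^m)$ for every $m$. It also implies that $\Delta$ is flat at
$0$, since otherwise $\Delta$ would be increasing near $0$. In view of
\eqref{e:close}, we look for points $a_n$ near which none of the $D^m\Delta$,
$m\le\ell$, is too small. In what follows, $n$ is large.

Taylor's formula gives $M_n\le p_n^\ell\max_{[0,p_n]}|D^\ell\Delta|$. Hence
$(0,p_n]$ contains a segment on which $|D^\ell\Delta|$ goes from $M_n$ to $2M_n$
while remaining at least $M_n$. Its length divided by $M_n$ tends to infinity,
because $D^{\ell+1}\Delta(0)=0$. Now if a smooth function $h$ satisfies
$|Dh|\ge c>0$ on a segment of length $L$, then $|h|\ge cL/4$ on the first or the
last quarter of that segment. Applying this $\ell$ times, we obtain segments
$S_n\subset(0,p_n]$ with $|S_n|/M_n\to\infty$, on which
\begin{equation}\label{e:lower}
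   |D^m\Delta|\ge M_n^{\ell+1}\qquad\text{for }0\le m\le\ell .
\end{equation}
Let $a_n$ be the midpoint of $S_n$. Since $|\xi_0|\le\lambda M_n$ on $S_n$, the
distance $d$ from $a_n$ to the endpoints of $S_n$ tends to infinity.

Pass to a subsequence so that $p_n<a_{n-1}$. Then $M_{n-1}\ge M_n$, so
\eqref{e:lower} holds on $S_n\cup S_{n-1}$. In particular
$v_n\ge\lambda^{-1}M_n^{\ell+1}$, which gives \eqref{e:contrast}, and the
construction above applies to $\xi_0$. For fixed $q$ and large $n$,
Lemma~\ref{l:wave}(ii) and \eqref{e:local} show that $g_n^1-f_0$ is supported in
$S_n\cup S_{n-1}$, and that
\[
   \Bars{g_n^1-f_0}_\ell=O(u_n/v_n^\ell)=o(M_n^{\ell+1}).
\]
By \eqref{e:lower}, each $f_k^1$ therefore satisfies \eqref{e:close} if $n_k$ is
chosen large enough. The terms of \eqref{e:sum} have disjoint supports, so
$f=f^1$ satisfies \eqref{e:close} as well.
\end{proof}

\begin{thebibliography}{Ey3}

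\bibitem[AK]{AK} D.~V.~Anosov and A.~B.~Katok, \emph{New examples in smooth
ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23}
(1970), 1--35.

\bibitem[Ey1]{Ey1} H.~Eynard, \emph{On the centralizer of diffeomorphisms of the
half-line}, Comment. Math. Helv. \textbf{86} (2011), 415--435; arXiv:0811.1173.

\bibitem[Ey2]{Ey2} H.~Eynard, \emph{Arithmetic properties of centralizers of
diffeomorphisms of the half-line}, arXiv:1011.3454.

\bibitem[Ey3]{Ey3} H.~Eynard-Bontemps, \emph{Smooth times of a flow in
dimension~$1$}, arXiv:1905.07582.

\bibitem[FK]{FK} B.~Fayad and A.~Katok, \emph{Constructions in elliptic
dynamics}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1477--1520.

\bibitem[Gl]{Gl} G.~Glaeser, \emph{Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), no.~2, 203--210.

\bibitem[Ko]{Ko} N.~Kopell, \emph{Commuting diffeomorphisms}, in Global
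Analysis, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 165--184.

\bibitem[Se]{Se} F.~Sergeraert, \emph{Feuilletages et diff\'eomorphismes
infiniment tangents \`a l'identit\'e}, Invent. Math. \textbf{39} (1977),
253--275.

\bibitem[Sz]{Sz} G.~Szekeres, \emph{Regular iteration of real and complex
functions}, Acta Math. \textbf{100} (1958), 203--258.

\bibitem[Ta]{Ta} F.~Takens, \emph{Normal forms for certain singularities of
vector fields}, Ann. Inst. Fourier \textbf{23} (1973), no.~2, 163--195.

\end{thebibliography}
\end{document}
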